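# Star or path: an exact criterion for explosive Crump–Mode–Jagers processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study whether the genealogical tree of a Crump–Mode–Jagers process, stopped at its explosion time, has a vertex of infinite degree. We first replace the exponential-moment condition in the main theorem of Lodewijks [L] by the Borel–Cantelli sum that it bounds. For monotone weights we also remove the uniform explosivity assumption. We then prove a necessary and sufficient condition, with a zero–one law, for a class containing every preferential attachment tree with attachment function $f(i,w)=w\,s(i)$ and $\sum_i 1/s(i)<\infty$. No regularity of $s$ or of the weight distribution is assumed. Explicit tests follow, and they decide all the critical cases left open in [L].

## 1. Introduction

### 1.1 The model

Let $\mathcal U=\bigcup_{k\ge0}\mathbb N^k$ be the Ulam–Harris tree, with root $\varnothing$. On a complete probability space, each $u\in\mathcal U$ carries an independent copy of a *life* $(W,X_1,X_2,\dots)$. The waiting times $X_i\ge0$ are conditionally independent given the weight $W$. We write $\mathbb P_w$ for their law given $W=w$, and put
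$$\sigma_n=\sum_{i\le n}X_i,\qquad R_n=\sum_{i>n}X_i,\qquad L=\sum_{i\ge1}X_i .$$
The copies belonging to $u$ are $\sigma_n(u)$, $R_n(u)$, $L(u)$. Without an argument they refer to the root. Throughout we assume, as in [L], that
$$L<\infty\ \text{a.s.},\qquad R_n>0\ \text{a.s. for all }n,\qquad \rho:=\sum_{n\ge1}\mathbb P(\sigma_n=0)<1. \tag{S}$$

Birth times are given by $B(\varnothing)=0$ and $B(un)=B(u)+\sigma_n(u)$. The individual $u$ *explodes* at time $B(u)+L(u)$. The explosion time of the process and the tree at explosion are
$$T=\inf\{t:\#\{u:B(u)\le t\}=\infty\},\qquad \mathcal T=\{u:B(u)<T\}.$$
The tree $\mathcal T$ is a.s. infinite (Section 2), so it is the tree $\mathcal T_\infty$ of [IL, L]. A *star* is a vertex of infinite degree in $\mathcal T$.

We are in the *star regime* if a.s. $\mathcal T$ has exactly one star and no infinite path. We are in the *path regime* if a.s. $\mathcal T$ has no star and exactly one infinite path from the root.

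Write
$$G_n(t)=\mathbb P(\sigma_n\le t),\qquad G(t)=\mathbb P(L\le t),\qquad F(t)=\mathbb P(T\le t).$$
Let $N=\#\{n:L(n)<R_n\}$ be the number of children of the root that explode strictly before it. Conditioning on the life of the root and applying the Borel–Cantelli lemmas gives
$$\{N<\infty\}=\Big\{\sum_nG(R_n-)<\infty\Big\}\quad\text{a.s.} \tag{1}$$

The model is *monotone* if $W$ is real-valued and each $X_i$ is stochastically nonincreasing in $w$ under $\mathbb P_w$. It is *multiplicative* if $X_i=\xi_i/W$, where $W>0,\xi_1,\xi_2,\dots$ are independent. Multiplicative models are monotone, and they include all models without weights.

Suppose $X_i$ is exponential with rate $f(i-1,w)$ under $\mathbb P_w$. Then $\mathcal T$ is distributed as the limiting preferential attachment tree with attachment function $f$ [L, Section 2.2]. In that tree, each new vertex joins a vertex with $i$ children and weight $w$ with probability proportional to $f(i,w)$. The case $f(i,w)=g(w)s(i)$ of [L] reduces to $f(i,w)=w\,s(i)$ by taking $g(W)$ as the weight.

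### 1.2 Previously known results

Oliveira and Spencer [OS] proved that $f(i)=(i+1)^p$ with $p>1$ gives a unique star. Iyer and Lodewijks [IL] gave general sufficient conditions for a star and for a path. They also showed that the probability of a star can lie strictly between 0 and 1.

The strongest general condition for a star that I know of is the main theorem of [L].

**Theorem** ([L, Theorem 2.5]). *Suppose there are random variables $Y_n\geq0$ with finite means such that*
$$\mathbb P_w(R_n>x)\le \mathbb P(Y_n>x)\quad\text{for all }w,n,x. \tag{U}$$
*Suppose also that, for some positive $\lambda_n\uparrow\infty$,*
$$\sum_n\mathbb E[e^{\lambda_nY_n}]\,\mathbb E[e^{-\lambda_n\sigma_n}]<\infty. \tag{C}$$
*Then $\mathcal T$ has a star almost surely.*

For multiplicative fitness, [L, Theorem 2.12] deduces a sufficient condition under growth and regularity assumptions on $s$. Then [L, Theorem 2.14] locates the phase transition in four examples, except at the critical parameters.

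Without weights, and with $\sum1/s(i)<\infty$, a star is known to occur in two further situations:

- when $\max_{i\le n}s(i)/(i+1)\le\kappa\, s(n)/(n+1)$ for all $n$, by Iyer [I1, Theorem 2.16];
- when $s$ has a polynomial lower bound, a subquadratic upper bound, and satisfies two regularity conditions [L, Corollary 2.16].

In 2026, Galganov and Ilienko [GI] found an unweighted example in the path regime. Iyer [I2] adapted it to disprove a conjecture on persistent hubs. Both examples have $\sum1/s(i)=\infty$. None of these papers gives a necessary and sufficient condition for a star.

### 1.3 New results

**Theorem A.** *Each of the following conditions implies that $\mathcal T$ has a star almost surely.*

*(a) Condition (U) holds for some finite random variables $Y_n\geq0$ with $\sum_n\mathbb E\,G_n(Y_n)<\infty$.*

*(b) The model is monotone, and $\sum_nG_n(R_n)<\infty$ with positive probability.*

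*(c) The model is monotone, and $\sum_nG(2R_n)<\infty$ with positive probability.*

Markov's inequality gives $\mathbb E\,G_n(Y_n)\le\mathbb E[e^{\lambda Y_n}]\mathbb E[e^{-\lambda\sigma_n}]$ for every $\lambda>0$. So (a) contains [L, Theorem 2.5].

The inclusion is strict. Take $X_i=2^{-i}\eta_i$, with i.i.d. $\eta_i\ge1$ having a finite mean and no exponential moment. Then (C) fails for every choice of $Y_n$, while $\mathbb E\,G_n(R_n)\le\mathbb P(R_n\ge\frac12)=O(2^{-n})$.

Parts (b) and (c) need neither (U) nor any moment. By (1) and Lemma 3 below, condition (c) is necessary up to the factor 2. The main theorem closes this gap for multiplicative models.

**Theorem B (exact criterion).** *Consider a multiplicative model in which either $W$ is unbounded or every $\xi_i$ has a log-concave density. Then*
$$\mathbb P(\mathcal T\text{ has a star})=\begin{cases}1&\text{if }\mathbb P(N<\infty)>0,\\0&\text{otherwise.}\end{cases}$$
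*In particular, let $f(i,w)=w\,s(i)$, where $s$ is any positive sequence with $\sum1/s(i)<\infty$ and $W$ has any law on $(0,\infty)$. We are in the star regime if $\sum_nG(R_n)<\infty$ with positive probability, and in the path regime otherwise.*

The criterion involves only the law of a single life. Its necessity is the Borel–Cantelli argument of [IL]. Its sufficiency, and hence the zero–one law, is new. Section 7 shows that sufficiency can fail if both alternative hypotheses are dropped.

The following corollaries concern preferential attachment trees. We put $\mu_n=\sum_{i\ge n}1/s(i)$.

**Corollary C (no weights).** *Let $f(i,w)=s(i)$.*

*(i) If $\mu_0<\infty$ and $s(n)\ge n^\beta$ for some $\beta>0$ and all large $n$, we are in the star regime.*

*(ii) No weaker lower bound suffices. If $h:\mathbb N_0\to[1,\infty)$ satisfies $\liminf\log h(n)/\log n=0$, then some $s\ge h$ with $\mu_0<\infty$ is in the path regime.*

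Part (i) contains both unweighted star results listed above.

**Corollary D (moment criteria).** *Let $p>1$.*

*(i) For $f(i,w)=w(i+1)^p$ with $W>0$, the star regime holds if and only if $\mathbb E\,W^{1/(p-1)}<\infty$.*

*(ii) For $f(i,w)=(i+1)^p+w$ with $W\ge0$, the star regime holds if and only if $\mathbb E\,W^{1/p}<\infty$.*

*Otherwise the path regime holds.*

Phase transitions for such models were obtained in [IL] under assumptions on the tail of $W$.

**Corollary E (barely superlinear attachment).** *Let $f(i,w)=w\,s(i)$, with $W$ unbounded and $\mu_0<\infty$. Suppose that, for some $\beta,c>0$, we have $s(n)\ge n^\beta$ for large $n$ and $\mu_{n^2}\ge c\mu_n$ for all $n$. Let $q_n=\inf\{x:\mathbb P(W>x)\le1/n\}$. We are in the star regime if*
$$\sup_{n\ge2}\ \frac{q_n\,\mu_n}{\mu_{\lceil\log n\rceil}}<\infty,$$
*and in the path regime otherwise. In particular, all four examples of [L, Theorem 2.14] are in the path regime at their critical parameters.*

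**Method.** The proofs in [IL, L] bound the expected number of individuals that explode before all their ancestors. We instead follow the single line of descent responsible for the explosion. Each individual that outlasts a deadline on this line could, with comparable probability, have ended the line by exploding. Since the line ends at most once, only finitely many deadlines are missed. It then remains to exclude infinite lines that meet every deadline.

## 2. Preliminaries

We use two standard facts.

- *Harris's inequality* [H]: two bounded, measurable, coordinatewise nonincreasing functions of a sequence of independent real random variables are nonnegatively correlated.
- *Prékopa's theorem* [P]: a convolution of log-concave densities is log-concave, and a log-concave density has a log-concave distribution function.

"Median" always means the smallest median.

**Lemma 1.** *Let $V_n$ be random variables with medians $m_n$, and let $\phi_n\ge0$ be nondecreasing functions. If $\sum\phi_n(V_n)<\infty$ a.s., then $\sum\phi_n(m_n)<\infty$.*

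*Proof.* Choose $K$ so that $E=\{\sum\phi_n(V_n)\le K\}$ has probability at least $3/4$. Then
$$K\ge\sum_n\phi_n(m_n)\,\mathbb P(E\cap\{V_n\ge m_n\})\ge\tfrac14\sum_n\phi_n(m_n).\qquad\square$$

Let $\mathcal U_n$ be the set of words with all letters at most $n$, including $\varnothing$. These are the "moderate" individuals of [OS, IL]. Put
$$Z_n(t)=\#\{v\in\mathcal U_n:B(v)+\sigma_n(v)\le t\},\qquad \rho_n(t)=\sum_{j\le n}G_j(t).$$

**Lemma 2.** *(i) Almost surely, for all $n$ and $t$, only finitely many $v\in\mathcal U_n$ have $B(v)\le t$.*

*(ii) Almost surely, $Z_n(T)\ge1$ for all $n$.*

*(iii) If $\rho_n(t)<1$, then $F(t)\le\mathbb EZ_n(t)\le G_n(t)/(1-\rho_n(t))$. In particular, $F(0)=0$.*

*Proof.* (i) By (S), $\sum_{j\le n}\mathbb Ee^{-\lambda\sigma_j}<1$ for large $\lambda$. Summing over generations gives $\mathbb E\sum_{v\in\mathcal U_n}e^{-\lambda B(v)}<\infty$.

(ii) Let $t>T$. By (i), some word outside $\mathcal U_n$ is born by time $t$. Its longest prefix in $\mathcal U_n$ is counted by $Z_n(t)$. Now let $t\downarrow T$, using that $Z_n(T+1)$ is finite.

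(iii) If $v=a_1\cdots a_m$ is counted by $Z_n(t)$, then $\sigma_n(v)\le t$ and $\sigma_{a_i}(a_1\cdots a_{i-1})\le t$ for each $i$. These events concern distinct lives, so $\mathbb EZ_n(t)\le G_n(t)\sum_{m\ge0}\rho_n(t)^m$. The first inequality follows from (ii). Finally, $F(0)\le G_n(0)/(1-\rho)\to0$ as $n\to\infty$. $\square$

### The spine

Let $T(u)$ be the explosion time of the subtree rooted at $u$, measured from $B(u)$. It has the law of $T$, so it is a.s. positive. We have
$$T(u)=\min\big(\{L(u)\}\cup\{\sigma_n(u)+T(un):n\ge1\}\big). \tag{2}$$
Indeed, $T(u)$ is at most each listed number. If $T(u)<t<L(u)$, then only finitely many children of $u$ are born by age $t$, and one of them attains the minimum.

Define the *spine* $u_0=\varnothing,u_1,\dots$ as follows. If $T(u_k)=L(u_k)$, stop. Otherwise put $u_{k+1}=u_kn$, where $n$ is the least index attaining the minimum in (2) for $u_k$. Along the spine, $B(u_k)+T(u_k)=T$.

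If the spine is finite, its last vertex explodes at time $T$. Since all $R_n>0$, that vertex is a star.

If the spine is infinite, it is an infinite path in $\mathcal T$. Only finitely many births occur by any time $t<T$, so in this case
$$B(u_k)\uparrow T\quad\text{and}\quad T(u_k)\downarrow0. \tag{3}$$

In both cases $\mathcal T$ is infinite. The next lemma is essentially in [IL, Theorems 2.8 and 2.12]. We include its short proof.

**Lemma 3.** *(i) If $N=\infty$ a.s., then a.s. there is no star.*

*(ii) Suppose $X_1$ is atomless given $W$. Then a.s. $\mathcal T$ has either exactly one star and no infinite path, or no star and exactly one infinite path from the root.*

*Proof.* (i) Almost surely every $u$ has a child that explodes strictly before it. Hence $T<B(u)+L(u)$, and $u$ has finite degree in $\mathcal T$.

(ii) Given the weight of the root, $T-X_1$ is independent of $X_1$. So $T$ is atomless. By independence of the subtrees, a.s. the numbers listed in (2) are distinct for every $u$.

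Suppose $v$ has infinitely many descendants in $\mathcal T$. Then $B(v)+T(v)=T$, and the same holds for all its ancestors. So $v$ lies on the spine. Every infinite path from the root is therefore the spine. A star satisfies $T(v)=L(v)$, so it is the last vertex of the spine. $\square$

## 3. A comparison principle

Let $y=(y_n)_{n\ge1}$ be a deterministic sequence in $[0,\infty)$. A *$y$-ray* is an infinite word $a_1a_2\cdots$ whose *length* $b=\lim_kB(a_1\cdots a_k)$ satisfies
$$b-B(a_1\cdots a_k)\le y_{a_k}\quad\text{for all }k\ge1.$$
The existence of such a ray is an analytic event, hence measurable.

Call $y$ *thin* if a.s. there is no $y$-ray. In that case, a.s. no subtree contains a $y$-ray either. Note that the tails of a $y$-ray are $y$-rays in the corresponding subtrees, and their lengths tend to $0$.

Put
$$D_y(t)=\mathbb P(\sigma_n+y_n\le t\text{ for some }n\ge1),\qquad F_*(t)=\mathbb P(T=L\le t).$$

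**Proposition 4.** *Suppose $y$ is thin, and there are $C,t_0>0$ such that $D_y\le CF_*$ on $[0,t_0]$. Then the spine is a.s. finite.*

*Proof.* Call $u$ *overdue* if $\sigma_n(u)+y_n\le T(u)$ for some $n$. For $J=[0,t]$ with $t\le t_0$, the hypothesis gives
$$\mathbb P(\varnothing\text{ is overdue},\ T\in J)\le C\,\mathbb P(T=L,\ T\in J). \tag{4}$$
Taking increasing limits, (4) also holds for $J=[0,t)$.

Fix $u$, and let $\mathcal G_u$ be the $\sigma$-field generated by the lives outside the subtree rooted at $u$. By (2) and induction from $u$ to the root, $u$ lies on the spine if and only if the following hold for every edge $(v,vn)$ of the path from $\varnothing$ to $u$:
$$\begin{aligned}
B(u)+T(u)&<B(v)+L(v),\\
B(u)+T(u)&<B(vj)+T(vj)\quad\text{for }j<n,\\
B(u)+T(u)&\le B(vj)+T(vj)\quad\text{for }j>n.
\end{aligned}$$
Every quantity here except $T(u)$ is $\mathcal G_u$-measurable. Hence
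$$\{u\text{ is on the spine},\ T(u)\le t_0\}=\{T(u)\in J_u\},$$
where $J_u$ is a $\mathcal G_u$-measurable interval of the form $[0,t]$ or $[0,t)$, with $t\le t_0$.

The subtree rooted at $u$ is independent of $\mathcal G_u$. Applying (4) conditionally on $\mathcal G_u$ gives
$$\mathbb P(u\text{ is on the spine and overdue},\ T(u)\le t_0)\le C\,\mathbb P(u\text{ is the last vertex of the spine}).$$
Summing over $u$, the expected number of overdue spine vertices with $T(u)\le t_0$ is at most $C$.

Suppose the spine is infinite, and write $u_k=a_1\cdots a_k$. By (3), a.s. $u_k$ is not overdue for all large $k$. For these $k$,
$$\lim_jB(u_j)-B(u_{k+1})=T(u_k)-\sigma_{a_{k+1}}(u_k)<y_{a_{k+1}}.$$
So a tail of the spine is a $y$-ray in a subtree. This has probability zero. $\square$

We will need a lower bound on $F_*$. Since $F(0)=0$, we can fix $t_1>0$ with $F(t_1)\le\frac12$. By (2), $T=L$ exactly when $T(n)\ge R_n$ for all $n$. Condition on the life of the root, and use $1-x\ge e^{-2x}$ on $[0,\frac12]$. This gives
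$$F_*(t)\ge\mathbb E\Big[\mathbf 1_{\{L\le t\}}\exp\Big(-2\sum_nF(R_n)\Big)\Big],\qquad t\le t_1. \tag{5}$$

For monotone models, Proposition 4 takes a simpler form.

**Lemma 5.** *Let the model be monotone. Let $\pi=\mathbb P(W\ge w_0)>0$, and let $y_n$ be the median of $R_n$ under $\mathbb P_{w_0}$.*

*(i) We have $D_y(t)\le(2/\pi)G(t)$ for all $t$.*

*(ii) If $y$ is thin and $\mathbb P(\sum F(R_n)<\infty)>0$, then the spine is a.s. finite.*

*Proof.* Use conditional quantile functions to write $X_i$ as a nondecreasing function of $(-W,U_i)$. Here the $U_i$ are independent uniform variables, independent of $W$. Harris's inequality applies to $(-W,U_1,U_2,\dots)$.

(i) Let $\nu$ be the least $n$ with $\sigma_n+y_n\le t$. Given $W$, the event $\{\nu=n\}$ is independent of $R_n$. Also, $\mathbb P_w(R_n\le y_n)\ge\frac12$ for $w\ge w_0$. Therefore
$$G(t)\ge\sum_n\mathbb P(\nu=n,\ W\ge w_0,\ R_n\le y_n)\ge\tfrac12\mathbb P(\nu<\infty,\ W\ge w_0)\ge\tfrac\pi2D_y(t).$$
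The last step is Harris's inequality.

(ii) Harris's inequality applied to (5) gives $F_*\ge c_*G$ on $[0,t_1]$, where $c_*=\mathbb E\exp(-2\sum F(R_n))>0$. Now use (i) and Proposition 4. $\square$

We record one more fact about monotone models.

**(Z)** *Let $\phi_n$ be nondecreasing functions with values in $[0,1]$, and suppose $\sum\phi_n(R_n)<\infty$ with positive probability. Then there is $w_0$ with $\mathbb P(W\ge w_0)>0$ such that the series converges $\mathbb P_w$-a.s. for all $w\ge w_0$.*

Indeed, convergence is a tail event of $(X_i)$, so its $\mathbb P_w$-probability is 0 or 1. This probability is nondecreasing in $w$, and it equals 1 on a set of weights of positive probability.

## 4. Proof of Theorem A

The proof of the next lemma cuts a word at its record letters, an idea taken from [OS, IL, L].

**Lemma 6.** *Let $y$ be nonincreasing.*

*(i) If $\sum G_n(y_n)\le\zeta<1$, then $\sum F(y_n)\le\sum\mathbb EZ_n(y_n)\le\zeta/(1-\zeta)$.*

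*(ii) If $\sum G_n(y_n)<\infty$, then $y$ is thin. If in addition $y_n\to0$, then $\sum F(y_n)<\infty$.*

*Proof.* (i) We have $\rho_n(y_n)\le\sum_{j\le n}G_j(y_j)\le\zeta$. Apply Lemma 2(iii) and sum over $n$.

(ii) By dominated convergence, $\sum G_n(y_n\wedge t)\to\rho<1$ as $t\downarrow0$. So (i) applies to $y\wedge t$ for some $t>0$, which proves the last assertion. A sufficiently late tail of a $y$-ray is a $(y\wedge t)$-ray. To prove thinness, we may therefore assume that $y$ satisfies the hypothesis of (i).

Choose $K$ with $\theta:=\sum_{n\ge K}\mathbb EZ_n(y_n)<1$. Write $u\to v$ if $v=unz$ for some $n\ge K$ and $z\in\mathcal U_n$, and
$$B(v)+\sigma_n(v)-B(un)\le y_n.$$
Then $\sum_v\mathbb P(u\to v)=\theta$. The event $\{u\to v\}$ depends only on the lives along the path from $u$ to $v$, excluding $u$ and including $v$. The links of a chain $v_0\to v_1\to\dots\to v_k$ are therefore independent. The expected number of such chains from a given $v_0$ is $\theta^k$. So a.s. there is no infinite chain.

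Let $a_1a_2\cdots$ be a $y$-ray of length $b$. Its letters are unbounded, by Lemma 2(i). Let $k_1<k_2<\cdots$ be the positions of its strict record letters that are at least $K$. Put $v_i=a_1\cdots a_{k_i-1}$.

With $n=a_{k_i}$, we have $v_{i+1}=v_inz$ for some $z\in\mathcal U_n$. Moreover,
$$B(v_{i+1})+\sigma_n(v_{i+1})\le B(v_{i+1}a_{k_{i+1}})\le b\le B(v_in)+y_n.$$
Thus $v_1\to v_2\to\cdots$ is an infinite chain. Hence a.s. there is no $y$-ray. $\square$

**Proof of Theorem A(a).** Let $y_n$ be the essential supremum of the conditional median of $R_n$ given $W$. Then $y$ is nonincreasing, and $\mathbb P(R_n\le y_n\mid W)\ge\frac12$ a.s.

By (U), $y_n$ is at most the median of $Y_n$, so $\mathbb P(Y_n\ge y_n)\ge\frac12$. Hence $\sum G_n(y_n)\le2\sum\mathbb EG_n(Y_n)<\infty$. By Lemma 6, $y$ is thin.

For $x\ge0$ put
$$g_{n,t}(x)=G_n(x\wedge t)-G_n(0),\qquad \delta(t)=\sum_n\mathbb E\,g_{n,t}(Y_n).$$
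Each $g_{n,t}$ is nonnegative and nondecreasing, so
$$\sum_ng_{n,t}(y_n)\le2\delta(t),\qquad \mathbb E\Big[\sum_ng_{n,t}(R_n)\,\Big|\,W\Big]\le\delta(t).$$
By dominated convergence, $\delta(t)\downarrow0$ as $t\downarrow0$. Fix $\zeta\in(\rho,1)$ and $t_0\in(0,t_1]$ with $\rho+6\delta(t_0)\le\zeta$.

Let $t\le t_0$, and let $\nu$ be the least $n$ with $\sigma_n+y_n\le t$. Define
$$E_n=\Big\{R_n\le y_n,\ \sum_{j\ge n}g_{j,t}(R_j)\le4\delta(t)\Big\}.$$
By Markov's inequality, $\mathbb P(E_n\mid W)\ge\frac14$. The event $E_n$ depends only on $(X_i)_{i>n}$, so it is independent of $\{\nu=n\}$ given $W$. Thus $E=\bigcup_n(\{\nu=n\}\cap E_n)$ has probability at least $D_y(t)/4$.

On $E$ we have $L\le t$, and $R_j\le t-\sigma_j<y_j$ for $j<\nu$. Consequently, on $E$,
$$\sum_jG_j(R_j)=\rho+\sum_jg_{j,t}(R_j)\le\rho+2\delta(t)+4\delta(t)\le\zeta.$$
Apply Lemma 6(i) to the realised nonincreasing sequence $(R_j)$. It gives $\sum F(R_j)\le\zeta/(1-\zeta)$ on $E$. By (5),
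$$F_*(t)\ge\tfrac14e^{-2\zeta/(1-\zeta)}D_y(t).$$
Proposition 4 now shows that the spine is a.s. finite. $\square$

**Proof of Theorem A(b).** Take $w_0$ from (Z) with $\phi_n=G_n$. Let $y_n$ be the median of $R_n$ under $\mathbb P_{w_0}$. This sequence is nonincreasing, and $\sum G_n(y_n)<\infty$ by Lemma 1. So $y$ is thin by Lemma 6(ii).

Since $R_n\downarrow0$, Lemma 6(ii) also shows that $\sum F(R_n)<\infty$ whenever $\sum G_n(R_n)<\infty$. Apply Lemma 5(ii). $\square$

**Proof of Theorem A(c).** Take $w_0$ from (Z) with $\phi_n(x)=G(2x)$, and let $\pi$ and $y$ be as in Lemma 5. Lemma 1 gives $\sum G(2y_n)<\infty$. By Lemma 5(i), for $r\ge0$,
$$G_n(r)\le D_y(r+y_n)\le\frac2\pi G(r+y_n)\le\frac2\pi\big(G(2r)+G(2y_n)\big).$$
So the condition in (b) holds. $\square$

## 5. Proof of Theorem B

The next lemma is the step that removes the factor 2.

**Lemma 7.** *Consider a model without weights in which every $X_i$ has a log-concave density. Suppose $\mathbb P(R_n\le y_n)\ge\frac12$ for all $n$, and $\sum G(y_n)<\infty$. Then $F\le6G$ in a neighbourhood of $0$, and $y$ is thin.*

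*Proof.* **Step 1: a contraction estimate.** For $x\in\mathbb R$ let $H_n(x)=\mathbb P(R_n\le x)$. This is the pointwise limit of $\mathbb P(X_{n+1}+\dots+X_m\le x)$ as $m\to\infty$. So $H_n$ is log-concave, by Prékopa's theorem. It follows that
$$H_n(x-r)H_n(z)\le H_n(x)H_n(z-r)\qquad(x\le z,\ r\ge0).$$
Put $r=\sigma_n$ and take expectations. Since $G(x)=\mathbb EH_n(x-\sigma_n)$, we obtain $G(x)H_n(z)\le H_n(x)G(z)$. Taking $z=y_n$ gives
$$G(x)\le2G(y_n)H_n(x)\qquad(x\le y_n).$$
Independence of $X_1$ and $R_n$ also gives $G(x)\le G_1(x)H_n(x)$.

Put $\varepsilon_n=\min\{2G(y_n),G_1(t_0)\}$. Since $G_1(0)=0$, dominated convergence lets us choose $t_0>0$ with $\sum\varepsilon_n\le\frac12$. The two bounds give $G(x\wedge y_n)\le\varepsilon_nH_n(x)$ for $x\le t_0$. Hence, for $t\le t_0$,
$$\sum_n\mathbb E\,G\big((t-\sigma_n)\wedge y_n\big)\le\sum_n\varepsilon_n\,\mathbb EH_n(t-\sigma_n)\le\tfrac12G(t). \tag{6}$$

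**Step 2: the bound on $F$.** Let $F_k(t)$ be the probability that some individual of generation at most $k$ explodes by time $t$. Thus $F_0=G$. Each $y_n$ is at least the median of $R_n$, so Lemma 5(i) with $\pi=1$ gives $D_y\le2G$.

Suppose an individual of generation at most $k+1$ explodes by time $t$. Then one of the following holds:

- $L\le t$;
- $\sigma_n+y_n\le t$ for some $n$;
- for some $n$, an individual of generation at most $k$ in the subtree of the child $n$ explodes within time $(t-\sigma_n)\wedge y_n$ of that child's birth.

Therefore
$$F_{k+1}(t)\le3G(t)+\sum_n\mathbb E\,F_k\big((t-\sigma_n)\wedge y_n\big).$$
By (6) and induction, $F_k\le6G$ on $[0,t_0]$. Letting $k\to\infty$,
$$\mathbb P(\text{some individual explodes by time }t)\le6G(t),\qquad t\le t_0. \tag{7}$$

By Lemma 2(ii), $Z_n(t)\ge1$ with probability at least $F(t)$. On this event, let $v$ be the first word counted by $Z_n(t)$, in a fixed enumeration of $\mathcal U$. The event and the choice of $v$ depend only on $(X_i(u):i\le n,\ u\in\mathcal U)$. Given these variables, $R_n(v)$ has distribution function $H_n$. So (7) yields
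$$F(t)H_n(\varepsilon)\le6G(t+\varepsilon)\qquad(\varepsilon>0,\ t+\varepsilon\le t_0).$$
Let $n\to\infty$ and then $\varepsilon\downarrow0$. This gives $F\le6G$ on $[0,t_0)$.

**Step 3: thinness.** Let $\Phi(t)$ be the probability that there is a $y$-ray of length at most $t$. Then $\Phi\le F\le6G$ on $[0,t_0)$. Splitting according to the first letter of the ray gives
$$\Phi(t)\le\sum_n\mathbb E\,\Phi\big((t-\sigma_n)\wedge y_n\big).$$
By (6) and induction, $\Phi\le6\cdot2^{-k}G$ on $[0,t_0)$ for every $k$. So $\Phi=0$ there. Every $y$-ray has a tail of length at most $t_0/2$, and there are countably many subtrees. Hence $y$ is thin. $\square$

**Proof of Theorem B.** If $N=\infty$ a.s., then a.s. there is no star, by Lemma 3(i). So assume $\mathbb P(N<\infty)>0$.

A superscript $0$ will refer to the unweighted process built from the same variables $\xi_i(u)$. That process also satisfies (S), and $R_n=R_n^0/W$. By (1) and (Z), there is $w>0$ with
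$$\mathbb P(W\ge w)>0\quad\text{and}\quad\sum_nG\big((R_n^0/w)-\big)<\infty\ \text{ a.s.} \tag{8}$$

*Case 1: $W$ is unbounded.* The event $\{W\ge3w\}$ has positive probability. On it $2R_n<R_n^0/w$, so $\sum G(2R_n)<\infty$. Theorem A(c) applies.

*Case 2: $W$ is bounded.* Now the $\xi_i$ have log-concave densities, so $G$ is continuous. Multiplying $W$ and all the $\xi_i$ by the same constant, we may assume $\operatorname{ess\,sup}W=1$. Then $w\le1$.

Put $w_0=\sqrt w$ and $\pi=\mathbb P(W\ge w_0)$. If $w<1$, then $w_0<1$ and so $\pi>0$. If $w=1$, then $\pi>0$ by (8).

We have $G(t)\ge\pi G^0(w_0t)$ and $w_0/w=1/w_0$. So (8) gives
$$\sum_nG^0(R_n^0/w_0)<\infty\quad\text{a.s.} \tag{9}$$
Let $y_n$ be the median of $R_n^0/w_0$, which is the median of $R_n$ under $\mathbb P_{w_0}$. Lemma 1 gives $\sum G^0(y_n)<\infty$. Since $w_0\le1$, we also have $\mathbb P(R_n^0\le y_n)\ge\frac12$. By Lemma 7, $y$ is thin for the unweighted process, and $F^0\le6G^0$ near $0$.

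Since $W\le1$, every waiting time of the weighted process is at least the corresponding unweighted one. Hence $F\le F^0$. For the same reason, a $y$-ray of the weighted process is a $y$-ray of the unweighted process. So $y$ is also thin for the weighted process.

On $\{W\ge w_0\}$ we have $F(R_n)\le6G^0(R_n^0/w_0)$ for all large $n$. By (9), $\sum F(R_n)<\infty$ with positive probability. Lemma 5(ii) now gives a star almost surely.

The last assertion of the theorem follows from (1), Lemma 3(ii), and the log-concavity of exponential densities. $\square$

## 6. Proofs of the corollaries

By Lemma 3(ii), it is enough in each case to decide whether there is a star.

Let $X_{i+1}$, $i\ge0$, be independent exponentials with rates $s(i)$. Then $R_n$ has mean $\mu_n$ and variance $v_n=\sum_{i\ge n}s(i)^{-2}$. Primes will denote an independent copy of the life. For $\theta=\pm(2v_n)^{-1/2}$,
$$\mathbb Ee^{\theta(R_n-R_n')}=\prod_{i\ge n}\big(1-\theta^2s(i)^{-2}\big)^{-1}\le(1-\theta^2v_n)^{-1}=2.$$
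By Jensen's inequality the same bound holds for $R_n-\mu_n$. Hence
$$\max\big\{\mathbb P(|R_n-R_n'|\ge x),\ \mathbb P(|R_n-\mu_n|\ge x)\big\}\le4e^{-x/\sqrt{2v_n}}. \tag{10}$$
Also, for every $k\geq1$ and $x\ge0$,
$$G(x)\le G_k(x)\le x^k\prod_{i<k}s(i). \tag{11}$$

### Proof of Corollary C

(i) For large $n$ we have $v_n\le\mu_0n^{-\beta}$. Fix an integer $k>2/\beta$. For $n\ge k$, (11) and (10) give
$$\mathbb P(L'<R_n)=\mathbb P(\sigma_n'<R_n-R_n')\le C_k\,\mathbb E|R_n-R_n'|^k=O(v_n^{k/2})=O(n^{-\beta k/2}).$$
So $\mathbb EN<\infty$, and Theorem B applies.

(ii) As in [GI], we separate isolated slow rates by long blocks of fast rates. Start with $n_0=0$ and $s(0)=h_0=h(0)$.

Suppose $s$ is defined up to $n_{k-1}$, and put $d=n_{k-1}+1$. There is $c_k>0$, depending only on the rates already chosen, such that $G_d(x)\ge c_kx^d$ on $[0,1]$. By the hypothesis on $h$, we can choose $n_k>n_{k-1}$ such that
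$$h_k:=\max\{h(n_k),2h_{k-1}\}\quad\text{satisfies}\quad n_kc_kh_k^{-d}\ge k.$$
Set $s(n_k)=h_k$, and $s(i)=\max\{h(i),n_kh_k\}$ for $n_{k-1}<i<n_k$.

Then $s\ge h$ and $\mu_d\le\sum_{j\ge k}2/h_j\le4/h_k$. In particular $\mu_0<\infty$. By Markov's inequality,
$$G(9/h_k)\ge G_d(1/h_k)\,\mathbb P(R_d\le8/h_k)\ge\frac{k}{2n_k}.$$
The events $\{X_{n_k+1}\ge9/h_k\}$ are independent and each has probability $e^{-9}$. So a.s. infinitely many of them occur. On the $k$th event, $\sum_{n\le n_k}G(R_n)\ge k/2$. Hence $\sum G(R_n)=\infty$ a.s., and Theorem B gives the path regime. $\square$

### Proof of Corollary D

Both models are monotone. Under each $\mathbb P_w$, the mean of $R_n$ is of order $n^{1-p}$ and its variance is of order $n^{1-2p}$. By (10) and Borel–Cantelli, $n^{p-1}R_n$ is a.s. bounded away from $0$ and $\infty$.

Put $r=1/(p-1)$. For every $c>0$,
$$\sum_nG(cn^{1-p})=\sum_n\mathbb P\big((c/L)^r\ge n\big),$$
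which is finite exactly when $\mathbb EL^{-r}<\infty$. If this moment is finite, Theorem A(c) gives a star a.s. If it is infinite, (1) and Lemma 3(i) show that a.s. there is none.

(i) Here $\mathbb EL^{-r}=\mathbb EW^r\cdot\mathbb E(L^0)^{-r}$. The last factor is positive, and it is finite by (11).

(ii) Let $w$ be large and put $k=\lceil w^{1/p}\rceil$. Then
$$\mathbb E_wL\le k/w+\sum_{i>k}i^{-p}=O(k^{1-p}).$$
By Jensen's inequality, $\mathbb E_wL^{-r}$ is at least a constant times $k$.

Conversely, the first $k$ rates are at most $2k^p$. So $2k^pL$ stochastically dominates a Gamma$(k,1)$ variable, and
$$\mathbb E_wL^{-r}\le(2k^p)^r\,\frac{\Gamma(k-r)}{\Gamma(k)}=O(k).$$
Thus $\mathbb E_wL^{-r}\asymp w^{1/p}$ for large $w$. For bounded $w$ it is bounded, by monotonicity. Hence $\mathbb EL^{-r}<\infty$ exactly when $\mathbb EW^{1/p}<\infty$. $\square$

### Proof of Corollary E

Iterating $\mu_{n^2}\ge c\mu_n$ shows that $\mu_n\ge(\log n)^{-C}$ for some $C$ and all large $n$. Also $v_n\le\mu_0n^{-\beta}$ for large $n$. By (10), for large $n$,
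$$\mathbb P(|R_n^0-\mu_n|\ge\mu_n/2)\le4\exp(-n^{\beta/3}). \tag{12}$$
So a.s. $\mu_n/2<R_n^0<3\mu_n/2$ for all large $n$. Since $W$ is unbounded, Theorem B shows that the star regime holds if
$$\sum_nG(\varepsilon\mu_n)<\infty\quad\text{for some }\varepsilon>0, \tag{13}$$
and the path regime holds otherwise. Put $\ell_n=\lceil\log n\rceil$ and $a_n=\mu_{\ell_n}/\mu_n$.

*Suppose $q_n=O(a_n)$.* Since $a_{n^2}\le a_n/c$, there is $C_1$ with $q_{n^2}\le C_1a_n$. Thus $\mathbb P(W>C_1a_n)\le n^{-2}$.

Let $A$ be a power of 2 with $A\beta>3$, and put $k=\ell_n^A$. Then $\mu_k/2\ge c_1\mu_{\ell_n}$ for a constant $c_1>0$. By (12), for large $n$,
$$\mathbb P(L^0\le c_1\mu_{\ell_n})\le\mathbb P(R_k^0\le\mu_k/2)\le n^{-2}.$$
Since $L=L^0/W$, these two bounds give $G(c_1\mu_n/C_1)\le2n^{-2}$. So (13) holds.

*Suppose $\limsup q_n/a_n=\infty$.* Put $k=\lceil\sqrt{\ell_n}\rceil$, so that $\mu_k\le\mu_{\ell_n}/c$. By Markov's inequality for $R_k^0$, and since $\inf s>0$, for large $n$ we have
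$$\mathbb P(L^0\le3\mu_k)\ge\tfrac12\prod_{i\le k}\mathbb P(\xi_i\le\mu_k/k)\ge e^{-O(k\log k)}\ge1/n.$$
Also $\mathbb P(W\ge q_n)\ge1/n$. Hence $G(3\mu_k/q_n)\ge n^{-2}$.

Fix $\varepsilon>0$. For infinitely many $n$,
$$3\mu_k/q_n\le3c^{-3}(a_n/q_n)\,\mu_{n^4}\le\varepsilon\mu_{n^4}.$$
For these $n$ we get $\sum_{j\le n^4}G(\varepsilon\mu_j)\ge n^2$. So (13) fails.

*The critical cases.* In the examples of [L, Theorem 2.14], integral comparison and inversion of the tail of the weight give the following orders of magnitude. The parameters are named as in [L].

| Example | Order of $\mu_n$ | Order of $q_n$ | Critical case |
|---|---|---|---|
| (i), (iv) | $(\log n)^{1-\sigma}$ | $(\log n)^{1/\kappa}$ | $(\sigma-1)\kappa=1$ |
| (ii) | $(\log\log n)^{1-\nu}e^{-(\log\log n)^\nu}$ | $e^{(\log\log n)^{1/\gamma}}$ | $\nu\gamma=1$ |
| (iii) | $(\log\log n)^{1-\sigma}$ | $(\log\log n)^{1/\kappa}$ | $(\sigma-1)\kappa=1$ |

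All four examples satisfy the hypotheses of the corollary. In each critical case $\liminf q_n\mu_n>0$, while $\mu_{\ell_n}\to0$. So the path regime holds. $\square$

The corollary also locates the transition inside the critical case. Take $s(i)=(i+1)\log^\sigma(i+2)$ with $\sigma>1$, and suppose
$$-\log\mathbb P(W>x)\asymp x^{1/(\sigma-1)}(\log x)^b .$$
Then $q_n/a_n\asymp(\log\log n)^{(\sigma-1)(1-b)}$. So the star regime holds exactly when $b\ge1$.

## 7. The hypothesis of Theorem B cannot be dropped

**Proposition 8.** *There is a model without weights, satisfying (S), in which $\mathbb E\sum G(R_n)<\infty$ but a.s. there is no star.*

In particular, $G(2R_n)$ cannot be replaced by $G(R_n)$ in Theorem A(c).

*Proof.* Put $\delta_k=2^{-k}$ and $n_0=1$. For $k\ge1$ define recursively
$$\pi_k=p_1\cdots p_{k-1}\,\delta_k/3,\qquad n_k=\max\{2n_{k-1},\lceil\pi_k^{-4}\rceil\},\qquad p_k=n_k^{-2}.$$
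Let $X_1$ be uniform on $(0,1)$. For $k\ge1$ let $X_{n_k+1}=\delta_k\beta_k$, where $\beta_k\in\{0,1\}$ and $\mathbb P(\beta_k=0)=p_k$. These variables are independent, and all other $X_i$ are $0$. Almost surely $\beta_k=1$ for all large $k$, so (S) holds.

The children with $n_{k-1}<n\le n_k$ form *block $k$*. They are all born at time $\sigma_{n_k}$, and for these $n$ we have $R_n\le2\delta_k$. Moreover,
$$G(2\delta_k)\le\sum_{j\ge k}p_j\le2n_k^{-2}.$$
Hence $\sum G(R_n)\le1+\sum_k2/n_k<\infty$.

Fix $k$. Call an individual *quick* if its life has $X_1<\delta_k/3$ and $\beta_1=\dots=\beta_{k-1}=0$. This has probability $\pi_k\ge n_k^{-1/4}$. A quick individual has its first $n_k$ children before age $\delta_k/3$. Count successively:

1. the quick children of the root in block $k$;
2. the quick individuals among the first $n_k$ children of each of those;
3. the quick individuals with $\beta_k=0$ among the first $n_k$ children of each of the latter.

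Each count is binomial given the previous ones. Their means are at least $\frac12n_k^{3/4}$, $\frac12n_k^{3/2}$ and $\frac12n_k^{1/4}$ respectively. Three applications of Chebyshev's inequality show that the last count is positive with probability tending to 1 as $k\to\infty$.

An individual in the last count explodes strictly before time
$$\sigma_{n_k}+3\cdot\frac{\delta_k}{3}+\sum_{j>k}\delta_j=\sigma_{n_k}+2\delta_k.$$
This time equals $L$ with probability tending to 1. Hence $T<L$ a.s. The same holds in every subtree, so a.s. there is no star. $\square$

For monotone models outside Theorem B, the results here leave a factor 2 between the sufficient condition of Theorem A(c) and the necessary condition $\mathbb P(N<\infty)>0$. I do not know whether a zero–one law holds for all of them.
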